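# Higher-order cusp forms on complex balls and Kähler manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper classifies the holomorphic cusp forms of every order for an arbitrary lattice $\Gamma$ acting on the complex ball $\mathbb B^n$, in all real weights $k\ge n+1$ and for all unitary multiplier systems. A form has order $t$ if every product $(\gamma_1-1)\cdots(\gamma_t-1)$ annihilates it. We also ask for invariance under a normal subgroup $\Sigma$, on which no condition is placed. If $S^t$ is the resulting space and $r_j$ is the rank of the $j$-th lower central quotient of $\Gamma/\Sigma$, then

$$\sum_{t\ge0}\dim(S^{t+1}/S^t)\,x^t=\Big(\sum_{\nu=1}^{\dim S^1}\ \prod_{i\in I_\nu}(1-x^{w_i})\Big)\prod_{j\ge1}(1-x^j)^{-r_j}.\tag{1.1}$$

The sets $I_\nu$ have at most $n$ elements and are read off from wedge products of classical holomorphic forms. The positive integers $w_i$ equal $1$ when $\Sigma$ is trivial or is generated by the parabolic elements. We obtain (1.1) by constructing a basis, and we do so more generally for Nakano semipositive bundles on compact Kähler manifolds and on complements of divisors in them. Irreducible lattices acting on bounded symmetric domains other than balls have finite abelianization by Margulis's theorem, so for them $S^t=S^1$.

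For Fuchsian groups and parabolic invariance, Diamantis and O'Sullivan [DO] treated order $2$. Diamantis and Sim [DS] treated all orders, in even weight and with at least two cusps, and Sim [S] added the non-cuspidal forms. Deitmar [D1] introduced the general pair $(\Gamma,\Sigma)$, and cusp forms without parabolic invariance appear in [DD]. Smooth functions on arithmetic quotients [D2] and Maass forms of exponential growth [BD] are as numerous as the group algebra permits. Holomorphic cusp forms of weight $n+1$ need not be, and we know of no earlier dimension formula for them when $n\ge2$ or $\Sigma$ is arbitrary. For $n=1$ and trivial multiplier, the obstructions lie in a cohomology group of dimension one. In general there are $n$ obstruction groups and they interact.

Our method is related to generic vanishing. The reduction to harmonic forms follows Green–Lazarsfeld [GL] and Clemens–Hacon [CH], using the description of harmonic forms in Takegoshi [T]. The commutative complex of Section 3.2 is a version of the complex studied by Lazarsfeld, Popa and Schnell [LP], [LPS]. The idea of controlling it through a vanishing theorem goes back to Hacon [Ha]. The further points needed here are that certain orthogonal projections on $S^1$ commute, and that this allows us to pass to the non-commutative group algebra.

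Section 2 contains the definitions and the analytic tools. The projections are studied in Sections 3.2 and 3.3, and the basis is constructed in Section 3.4. Section 4 applies the result to the ball. Section 5 shows that for $n=1$ the range of weights is optimal: for every $0<k<2$, the left side of (1.1) can fail to be even a rational multiple of the last product. We do not decide whether the bound is optimal for $n\ge2$, and we do not treat non-cuspidal forms.

## 2. Definitions and analytic tools

Let $\mathfrak D$ be a connected complex manifold of dimension $n$ and $\Gamma$ a group of automorphisms of $\mathfrak D$. We assume that:

- a normal subgroup $\Gamma'$ of finite index acts freely and properly discontinuously;
- $U=\Gamma'\backslash\mathfrak D$ is the complement of a possibly empty simple normal crossing divisor $D$ in a compact Kähler manifold $X$;
- the action of $G=\Gamma/\Gamma'$ extends to $X$.

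We identify $\Gamma$-invariant objects on $\mathfrak D$ with $G$-invariant objects on $U$. We put $V=H^0(X,\Omega^1)^G$ and $\mathrm i=\sqrt{-1}$.

A *cusp chart* is a small polydisc $B\subset X$ with $B\cap D=\{\zeta_1\cdots\zeta_r=0\}$, together with a lift to $\mathfrak D$ of the universal covering of $B\setminus D$. On this covering we have the functions $\tau_i=(2\pi\mathrm i)^{-1}\log\zeta_i$ for $i\le r$. The translations $\tau_i\mapsto\tau_i+1$ are induced by commuting elements $\pi_i\in\Gamma'$.

Let $E$ be a $\Gamma$-equivariant Hermitian holomorphic vector bundle on $\mathfrak D$. For an $E$-valued form $F$ put $F|\gamma=\gamma^*F$, and extend linearly to $\mathbb C[\Gamma]$. An $n$-form
$$F=s\,d\tau_1\cdots d\tau_r\,d\zeta_{r+1}\cdots d\zeta_n$$
*decays* in a cusp chart if $|s|\ll|\zeta_1\cdots\zeta_r|^{\varepsilon}$ for some $\varepsilon>0$, as $\zeta\to0$ with the $\operatorname{Re}\tau_i$ bounded.

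Given a normal subgroup $\Sigma$ of $\Gamma$, put $S^0=0$. For $t\ge1$, let $S^t=S^t(\Gamma,\Sigma,E)$ be the space of holomorphic $E$-valued $n$-forms $F$ on $\mathfrak D$ such that

1. $F|(\gamma_1-1)\cdots(\gamma_t-1)=0$ for all $\gamma_i\in\Gamma$,
2. $F|\sigma=F$ for all $\sigma\in\Sigma$,
3. $F$ decays in every cusp chart.

In Sections 2 and 3 we make two assumptions on $E$. The second is vacuous if $D=\emptyset$.

**(P)** $E$ is Nakano semipositive.

**(G)** Every point of $D$ is the centre of a chart with a holomorphic frame $\sigma_j$ of $E|_{B\setminus D}$ and real numbers $a_{ij}$ and $C>0$ such that
$$C^{-1}|\cdot|_0\le|\cdot|\le C\,\big|\log|\zeta_1\cdots\zeta_r|\big|^{C}\,|\cdot|_0,\qquad\text{where}\quad\Big|\sum c_j\sigma_j\Big|_0^2=\sum_j|c_j|^2\prod_{i\le r}|\zeta_i|^{2a_{ij}}.$$

We use a complete metric of the kind employed in [F]. Let $\kappa_X$ be an invariant Kähler form on $X$. Let $\psi\le-e$ be the $G$-average of $\log|s_D|^2$, where $s_D$ is the canonical section of $\mathcal O(D)$ with a smooth metric. For large $C$,
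$$\kappa:=C\kappa_X+\mathrm i\partial\bar\partial\frac1{\log(-\psi)}\ \ge\ \kappa_X+\mathrm i\,\partial\log\log(-\psi)\wedge\bar\partial\log\log(-\psi).$$
Thus $\kappa$ is a complete Kähler form on $U$, with a bounded potential near every point of $X$. If $D=\emptyset$, take $\kappa=\kappa_X$.

Let $L^q$ be the Hilbert space of $G$-invariant square-integrable $E$-valued $(n,q)$-forms on $(U,\kappa)$. Let $\operatorname{Dom}^q\subset L^q$ be the maximal domain of $\bar\partial$, and let $H$ be the orthogonal projection onto the harmonic forms $\mathcal H^q$. Finally, let $R^p$ be the space of invariant square-integrable holomorphic $E$-valued $p$-forms $\beta$ with $\nabla'\beta=0$. Here $\nabla'$ is the $(1,0)$-part of the Chern connection.

If $E$ is trivial, then $R^p=H^0(X,\Omega^p)^G$. One inclusion follows from $\kappa\ge\kappa_X$. The other holds because the powers of $\kappa$ have finite mass, by the Chern–Levine–Nirenberg inequality.

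We need two standard facts from [De, VII.1, VIII.3, VIII.4, VIII.6]. Below, $*$ is the complex linear Hodge star.

First, let $E'$ be a bundle on $U$ whose Nakano curvature is bounded below by a constant multiple of $\kappa$. Every square-integrable harmonic $E'$-valued $(n,q)$-form satisfies the Bochner–Kodaira–Nakano inequality
$$\|\bar\partial(*u)\|^2+\int_U\langle[\mathrm i\Theta(E'),\Lambda]u,u\rangle\le0.\tag{2.1}$$

Second, suppose that a manifold admits some complete Kähler metric and that a bundle on it has Nakano curvature at least $\kappa$, where $\kappa$ is any Kähler form. Then $\bar\partial v=u$ is solvable in $L^2$ for every closed $L^2$ form $u$ of type $(n,q)$ with $q\ge1$.

**Lemma 2.1.**

*(i) A holomorphic $E$-valued $n$-form on $B\setminus D$ decays if and only if it is square-integrable near the centre of $B$. In particular $S^1=\mathcal H^0$.*

*(ii) The complex $(\operatorname{Dom}^\bullet,\bar\partial)$ has finite-dimensional cohomology, which $H$ identifies with $\mathcal H^\bullet$.*

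*(iii) The operator $*$ maps $\mathcal H^q$ isomorphically onto $R^{n-q}$.*

**Proof:** (i) Write $s=\sum c_j\sigma_j$ and expand each $c_j$ in a Laurent series. Square-integrability for $|\cdot|_0$ means that only monomials $\zeta^\mu$ with $\mu_i+a_{ij}>0$ for all $i\le r$ occur. By the lower bound in (G), this condition follows from square-integrability for $|\cdot|$. By the upper bound it implies decay, and decay implies square-integrability. The same description shows that the locally square-integrable holomorphic $E$-valued $n$-forms make up a locally free sheaf $\mathcal S$ on $X$.

(ii) Consider the sheaves on $X$ of $(n,q)$-forms $u$ such that $u$ and $\bar\partial u$ are locally square-integrable. They are fine because $\kappa\ge\kappa_X$. They resolve $\mathcal S$: apply the second fact on the Stein manifold $B\setminus D$, after multiplying the metric of $E$ by $e^{-\varphi}$ for a bounded potential $\varphi$ of $\kappa$. The cohomology is therefore $H^\bullet(X,\mathcal S)^G$, which is finite-dimensional. Hence $\bar\partial$ has closed range, and (ii) follows.

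(iii) An $(n,q)$-form $u$ is a constant multiple of $(*u)\wedge\kappa^q$, and $\bar\partial^*=-*\nabla'*$. So $u$ is harmonic if $*u\in R^{n-q}$. The converse follows from (2.1) and (P). $\square$

Put $\Delta=\Gamma/\Sigma$. Let $A$ be the completion of $\mathbb C[\Delta]$ at its augmentation ideal, and let $J^t\subset A$ be the closure of the $t$-th power of that ideal. Then $S^t$ is a right $A/J^t$-module.

Let $\mathfrak g\subset A$ be the Lie algebra of primitive elements, which contains every $\log\gamma$, and put $\mathfrak g_t=\mathfrak g\cap J^t$. By Quillen's theorems [Q1], [Q2, Appendix A], $\operatorname{gr}A$ is the enveloping algebra of $\operatorname{gr}\mathfrak g$ and $\dim\mathfrak g_j/\mathfrak g_{j+1}=r_j$. With $h_t=\dim J^t/J^{t+1}$, we thus have
$$h_\Delta(x):=\sum_{t\ge0}h_tx^t=\prod_{j\ge1}(1-x^j)^{-r_j}.$$

The next lemma is a normal form, in the style of Goldman–Millson [GM], for Deligne's extension of the flat bundle with fibre $A$. Smoothness is meant modulo each $J^t$.

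**Lemma 2.2.** *There is a smooth map $\Phi:\mathfrak D\to\exp\mathfrak g$ such that*

*(a) $\Phi(\gamma z)=\gamma\Phi(z)$ for all $\gamma\in\Gamma$;*

*(b) in each cusp chart $\Phi=e^{\Xi}\Psi$, where $\Xi=\sum\tau_i\log\pi_i$ and $\Psi$ is smooth on $B$;*

*(c) $\theta:=\Phi^{-1}\bar\partial\Phi$ belongs to $\overline V\otimes\mathfrak g$, and $\theta\wedge\theta=0$.*

**Proof:** The $\log\pi_i$ commute, and a change of coordinates alters the $\tau_i$ by holomorphic functions on $B$. So (b) does not depend on the coordinates.

Take $\Phi=1$ modulo $J$, and suppose that $\Phi$ has been constructed modulo $J^t$. Its $\Gamma'$-equivariant lifts to $\exp(\mathfrak g/\mathfrak g_{t+1})$ that satisfy (b) exist locally on $X$, since we can lift $\Psi$. They form a torsor under the sheaf of smooth functions with values in the central subspace $\mathfrak g_t/\mathfrak g_{t+1}$. A partition of unity gives a global lift, and averaging over $G$ gives one that satisfies (a).

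For this lift, $\theta$ is a smooth invariant form on $X$ with $\bar\partial\theta+\theta\wedge\theta=0$. Write $\theta=\theta'+\theta''$, where $\theta'$ has coefficients in $\overline V$ and $\theta''$ has values in $\mathfrak g_t/\mathfrak g_{t+1}$. Then $\theta'\wedge\theta'=-\bar\partial\theta''$. An antiholomorphic form on $X$ is harmonic, so it vanishes if it is $\bar\partial$-exact. Thus $\bar\partial\theta''=0$.

By the Hodge decomposition, $\theta''$ is the sum of an invariant antiholomorphic form and $\bar\partial\varphi$, with $\varphi$ invariant. Replacing $\Phi$ by $\Phi e^{-\varphi}$ completes the step. $\square$

Fix any such $\Phi$. In the span of the coefficients of $\theta$, choose a basis adapted to the filtration $(\mathfrak g_t)$. This gives
$$\theta=\sum_{i=1}^m\bar\omega_i\,b_i,\qquad b_i\in\mathfrak g_{w_i},\qquad w_1\le\dots\le w_m,\tag{2.2}$$
where the $\omega_i\in V$ are linearly independent, and so are the classes of the $b_i$ in $\mathfrak g_{w_i}/\mathfrak g_{w_i+1}\subset\operatorname{gr}\mathfrak g$. These data do not depend on $E$.

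## 3. Bases for $S^t(\Gamma,\Sigma,E)$

### 3.1. Preliminaries

Let $\epsilon_i:L^q\to L^{q+1}$ be the bounded operator $\bar\omega_i\wedge$, and let $\iota_i$ be its adjoint. The $\epsilon_i$ anticommute with each other and with $\bar\partial$. Since
$$*(\iota_iu)=\pm\,\omega_i\wedge*u,\tag{3.1}$$
Lemma 2.1(iii) shows that $\iota_i$ preserves harmonic forms. Taking adjoints, we get $H\epsilon_i=H\epsilon_iH$.

**Lemma 3.1.** *Let $c_1,\dots,c_m$ be endomorphisms of a finite-dimensional space $W$ that strictly lower a finite filtration. Suppose that $\delta=\bar\partial+\sum\epsilon_ic_i$ has square zero, and put $\delta^H=\sum H\epsilon_ic_i$. Then*
$$H:(\operatorname{Dom}^\bullet\otimes W,\delta)\longrightarrow(\mathcal H^\bullet\otimes W,\delta^H)$$
*is a map of complexes that induces an isomorphism on cohomology.*

**Proof:** It is a map of complexes because $H\bar\partial=0$ and $H\epsilon_i=H\epsilon_iH$. On the graded pieces of the filtration, the assertion is Lemma 2.1(ii). The five lemma finishes the proof. $\square$

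For $f\in S^1$, let $f^*$ be the linear form $\langle\cdot,f\rangle$ on $S^1$. Put $\mathcal F=A\otimes(S^1)^*$, and let $\mathcal N\subset\mathcal F$ be the left submodule generated by the elements
$$\rho(\eta)=\sum_{l=1}^mb_l\otimes(\iota_l\eta)^*,\qquad\eta\in\mathcal H^1.$$
For $F\in S^t$ and $a\in A$, define
$$u_F(a)(z)=\big(F\,|\,a\Phi(z)^{-1}\big)(z).$$

**Proposition 3.2.** *Each $u_F(a)$ lies in $L^0$. The formula $(F,a\otimes f^*)=\langle u_F(a),f\rangle$ defines a perfect pairing between $S^t$ and $\mathcal F/(\mathcal N+J^t\mathcal F)$.*

**Proof:** Suppose first that $F$ is holomorphic and satisfies conditions 1 and 2. By Lemma 2.2(a), $u=u_F$ is a linear map from $A/J^t$ to the invariant forms. Since $\bar\partial(\Phi^{-1})=-\theta\Phi^{-1}$, it satisfies
$$\bar\partial u(a)+\sum_i\bar\omega_i\wedge u(ab_i)=0.\tag{3.2}$$
Conversely, given such a $u$, the form $F(z)=u(\Phi(z))(z)$ is holomorphic and satisfies $F|a=u(a\Phi)$. The two constructions are mutually inverse.

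In a cusp chart, the forms $F_a=F|ae^{-\Xi}$ are holomorphic and single-valued on $B\setminus D$. The coefficients of $e^{\pm\Xi}$ are polynomials in the $\tau_i$, so all $F|a$ decay if and only if all $F_a$ do. By Lemma 2.1(i), this means that all $F_a$ are square-integrable. Moreover $u_F(a)=F_{a\Psi^{-1}}$, with $\Psi^{\pm1}$ locally bounded. Hence condition 3 holds if and only if $u_F$ takes values in $L^0$.

Now apply Lemma 3.1 with $W=(A/J^t)^*$ and $(c_iu)(a)=u(ab_i)$. Here $\delta^2=0$ because $\theta\wedge\theta=0$. We find that $F\mapsto Hu_F$ identifies $S^t$ with the linear maps $\phi:A/J^t\to S^1$ such that
$$\sum_l\langle\phi(ab_l),\iota_l\eta\rangle=0\qquad(a\in A,\ \eta\in\mathcal H^1).$$
These are the linear forms on $\mathcal F/(\mathcal N+J^t\mathcal F)$. $\square$

### 3.2. Harmonic representatives with polynomial coefficients

We first study the analogue of (3.2) in which the $b_i$ commute. For $0\le j\le m$, put
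$$C_j^q=\operatorname{Dom}^q[\xi_1,\dots,\xi_j],\qquad\delta_j=\bar\partial+\sum_{i\le j}\epsilon_i\partial_i,\qquad\partial_i=\partial/\partial\xi_i.$$
Apply Lemma 3.1 to polynomials of bounded degree and pass to the union. Then $H$ induces an isomorphism from the cohomology of $C_j^\bullet$ to that of $(\mathcal H^\bullet[\xi_1,\dots,\xi_j],\delta_j^H)$. In the latter complex the differential is homogeneous of degree $-1$, so the cocycles and the coboundaries form graded subspaces.

We give polynomials the Fock inner product, for which the monomials are orthogonal and $\|\xi^\alpha\|^2=\alpha!$. Let
$$\mathcal Z_j^q=\Big(\operatorname{im}\bar\partial+\sum_{i\le j}\operatorname{im}\epsilon_i\Big)^{\perp}\subset L^q,$$
and let $\Pi_j$ be the orthogonal projection onto $\mathcal Z_j^q$, applied coefficientwise. Let $\mathcal K_j^q$ be the space of cocycles in $C_j^q$ with coefficients in $\mathcal Z_j^q$. It is stable under the $\partial_i$.

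**Theorem 3.3.**

*(i) If $u\in C_j^q$ is a cocycle, then $\Pi_ju$ is a cocycle cohomologous to $u$. Thus every cohomology class has exactly one representative in $\mathcal K_j^q$.*

*(ii) We have $\iota_l\mathcal K_j^q\subset\mathcal K_j^{q-1}$ for all $l\le m$.*

**Proof:** For $N\ge1$, let $\mathcal P_N$ be the space of polynomials of degree at most $N$. The adjoint $\xi_i'$ of $\partial_i$ on $\mathcal P_N$ multiplies by $\xi_i$ and discards the terms of degree $N+1$.

The operator $\bar\partial+\sum_{i\le j}\bar\omega_i\partial_i$ makes $U\times\mathcal P_N$ a Hermitian holomorphic bundle, and $\delta_j$ is the $\bar\partial$-operator of $E\otimes\mathcal P_N$. The Chern connection of $\mathcal P_N$ is $d+\sum_{i\le j}(\bar\omega_i\partial_i-\omega_i\xi_i')$, with curvature
$$\sum_{i,l\le j}\omega_i\wedge\bar\omega_l\,[\partial_l,\xi_i'].$$
In degrees below $N$, the commutator is $1$ if $i=l$ and $0$ otherwise. In degree $N$ it is $-\xi_i\partial_l$, which has norm at most $N$.

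For $(n,q)$-forms we have $\langle[\mathrm i\omega_i\wedge\bar\omega_i,\Lambda]v,v\rangle=|\iota_iv|^2$. Hence (2.1) and (P) give, for every harmonic $v\in L^q\otimes\mathcal P_N$,
$$\|\bar\partial_{E\otimes\mathcal P_N}(*v)\|^2+\sum_{i\le j}\|\iota_iv\|^2\le CN\,\|v^{[N]}\|^2.\tag{3.3}$$
Here $v^{[N]}$ is the component of degree $N$, and $C$ does not depend on $N$.

(i) The spaces $B_N=\delta_j(\operatorname{Dom}^{q-1}\otimes\mathcal P_N)$ increase with $N$. They are closed, since the cohomology is finite-dimensional by Lemma 3.1. For $N\ge\deg u$, let $u_N$ be $u$ minus its orthogonal projection onto $B_N$. This is a harmonic form with values in $E\otimes\mathcal P_N$.

The differences $u_N-u_{N-1}$ are mutually orthogonal, and $u_N$ converges in the Hilbert completion to a power series $u_\infty$. Since $u_N^{[N]}=(u_N-u_{N-1})^{[N]}$, we have $\sum_N\|u_N^{[N]}\|^2<\infty$. It follows that
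$$\liminf_{N\to\infty}N\|u_N^{[N]}\|^2=0.$$
By (3.3), $\iota_iu_\infty=0$ for $i\le j$. Also $u_\infty$ is orthogonal to every $B_N$. Together these show that the coefficients of $u_\infty$ lie in $\mathcal Z_j^q$.

The coefficients of $u-u_N\in B_N$ are orthogonal to $\mathcal Z_j^q$. Therefore $u_\infty=\Pi_ju$, and in particular $u_\infty$ is a polynomial. Because $\bar\partial$ is a closed operator, we may pass to the limit in each coefficient of $\delta_ju_N=0$. So $u_\infty$ is a cocycle.

Each homogeneous component of $H(u-u_N)$ is a $\delta_j^H$-coboundary, and the coboundaries of a given degree form a finite-dimensional space. Hence $H(u-u_\infty)$ is a coboundary, and so is $u-u_\infty$. Uniqueness holds because $\Pi_j$ annihilates coboundaries.

(ii) An element $v\in\mathcal K_j^q$ is a cocycle orthogonal to all coboundaries. So it is harmonic in $L^q\otimes\mathcal P_N$ for $N>\deg v$. By (3.3), $*v$ is a holomorphic form with values in $E\otimes\mathcal P_N$. By (3.1), $\iota_lv$ is a constant multiple of $\omega_l\wedge(*v)\wedge\kappa^{q-1}$, and is therefore a cocycle. Its coefficients lie in $\mathcal Z_j^{q-1}$, because $\epsilon_l$ preserves $\operatorname{im}\bar\partial$ and each $\operatorname{im}\epsilon_i$. $\square$

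The following consequence will carry relations from commuting variables over to $A$. Put
$$\rho_0(\eta)=\sum_{l=1}^m\partial_l\otimes(\iota_l\eta)^*\ \in\ \mathbb C[\partial_1,\dots,\partial_m]\otimes(S^1)^*.$$

**Lemma 3.4.** *If $\eta_1,\dots,\eta_m\in\mathcal H^1$ satisfy $\sum\partial_i\rho_0(\eta_i)=0$, then $\sum b_i\rho(\eta_i)=0$ in $\mathcal F$.*

**Proof:** The hypothesis says that $\iota_l\eta_i$ is antisymmetric in $i$ and $l$. We claim that there is a $\vartheta\in\mathcal H^2$ with $\iota_l\eta_i=\iota_l\iota_i\vartheta$ for all $i,l$. By duality it suffices to prove
$$\sum_{i,l}\langle f_{il},\iota_l\eta_i\rangle=0\qquad\text{whenever }f_{il}\in S^1\text{ and }\sum_{i,l}H\epsilon_i\epsilon_lf_{il}=0.$$

For such $f_{il}$, the element $g=\sum_{i,l}(H\epsilon_lf_{il})\xi_i$ is a $\delta_m^H$-cocycle. Each $\partial_ig=\delta_m^H(\sum_lf_{il}\xi_l)$ is a coboundary. By Theorem 3.3(i), the representative of the class of $g$ in $\mathcal K_m^1$ is annihilated by all $\partial_i$, so it is a constant.

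Taking the part of degree one, we obtain $g=\delta_m^H\phi$ with $\phi\in S^1[\xi_1,\dots,\xi_m]$ homogeneous of degree two. By antisymmetry,
$$\sum_{i,l}\langle f_{il},\iota_l\eta_i\rangle=\sum_i\langle\partial_ig,\eta_i\rangle=\sum_{i,l}\langle\partial_i\partial_l\phi,\iota_l\eta_i\rangle=0.$$
This proves the claim.

The value of $\sum b_i\rho(\eta_i)$ at $f\in S^1$ is now $\sum b_ib_l\langle\bar\omega_i\wedge\bar\omega_l\wedge f,\vartheta\rangle$. It vanishes because $\theta\wedge\theta=0$. $\square$

### 3.3. A family of commuting projections

For $1\le i\le m$, define a space of classical cusp forms by
$$T_i=\omega_i\wedge\{\beta\in R^{n-1}:\ \omega_1\wedge\beta=\dots=\omega_{i-1}\wedge\beta=0\}\subset S^1.\tag{3.4}$$
By Lemma 2.1(iii) and (3.1), we also have
$$T_i=\iota_i\{\eta\in\mathcal H^1:\iota_1\eta=\dots=\iota_{i-1}\eta=0\}.$$
If $\omega_i$ lies in the span of $\omega_1,\dots,\omega_{i-1}$ at a general point of $X$, then $T_i=0$. So at most $n$ of the $T_i$ are non-zero.

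Let $p_i$ be the orthogonal projection of $S^1$ onto $T_i^\perp$, and let
$$M_j=\{\phi\in S^1[\xi_1,\dots,\xi_j]:\delta_j^H\phi=0\}.$$
Leading terms in $M_j$ refer to the lexicographic order that compares first the exponents of $\xi_j$, then those of $\xi_{j-1}$, and so on.

**Theorem 3.5.** *Let $0\le j\le m$.*

*(i) The projections $p_1,\dots,p_j$ commute.*

*(ii) Let $\alpha\in\mathbb Z_{\ge0}^j$, and let $f\in S^1$ be non-zero and orthogonal to each $T_i$ with $\alpha_i>0$. Then some element of $M_j$ has leading term $f\xi^\alpha$.*

**Proof:** We use induction on $j$, the case $j=0$ being trivial. Assume the result for some $j<m$, and write $\epsilon=\epsilon_{j+1}$ and $\iota=\iota_{j+1}$. Theorem 3.3 provides maps
$$\tilde\epsilon=\Pi_j\epsilon:\mathcal K_j^0\to\mathcal K_j^1,\qquad\iota:\mathcal K_j^1\to\mathcal K_j^0.$$
They are mutually adjoint, commute with the $\partial_i$, and do not raise degrees. The elements of $\mathcal K_j^q$ of degree at most $N$ are harmonic, so they form a finite-dimensional space. Hence there are orthogonal decompositions
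$$\mathcal K_j^0=\ker\tilde\epsilon\oplus\iota\mathcal K_j^1,\qquad\mathcal K_j^1=\ker\iota\oplus\tilde\epsilon\mathcal K_j^0,\tag{3.5}$$
compatible with the filtration by degree.

The projection $p$ onto $\ker\tilde\epsilon$ commutes with the $\partial_i$. The constants in $\mathcal K_j^1$ are the $\eta\in\mathcal H^1$ annihilated by $\iota_1,\dots,\iota_j$. So $p$ agrees with $p_{j+1}$ on constants.

Transport $p$ to $M_j$ by the isomorphism $H:\mathcal K_j^0\to M_j$. Its image is
$$M_j'=\{\phi\in M_j:H\epsilon\phi\text{ is a }\delta_j^H\text{-coboundary}\},$$
which is a graded subspace. If $\phi\in M_j$ is homogeneous of degree $s$, then $\partial^\alpha p\phi=p_{j+1}\partial^\alpha\phi$ for $|\alpha|=s$. Thus the component of degree $s$ of $p\phi$ is obtained by applying $p_{j+1}$ to the coefficients of $\phi$. We conclude that
$$p_{j+1}M_j\subset M_j'\subset M_j.\tag{3.6}$$

(i) Let $i\le j$. A linear form $g_1\xi_1+\dots+g_i\xi_i$ lies in $M_j$ if and only if $\sum_{l\le i}\langle g_l,\iota_l\eta\rangle=0$ for all $\eta\in\mathcal H^1$. For a given $g_i$, this can be solved for $g_1,\dots,g_{i-1}$ exactly when $g_i\in T_i^\perp$. By (3.6), the self-adjoint operator $p_{j+1}$ preserves $T_i^\perp$. It therefore commutes with $p_i$.

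(ii) Let $\alpha=(\alpha',s)$. We may suppose that $s>0$, so that $p_{j+1}f=f$. By the inductive hypothesis and (3.6), there is a $v_0\in\ker\tilde\epsilon$ such that $Hv_0$ has leading term $f\xi^{\alpha'}$. We construct $v_1,v_2,\ldots\in C_j^0$ with
$$\delta_jv_{l+1}=-\epsilon v_l,\qquad\Pi_j\epsilon v_{l+1}=0.$$

Suppose $v_l$ is given. Then $\epsilon v_l$ is a cocycle, because $\epsilon^2=0$ and $\epsilon$ anticommutes with $\delta_j$. Since $\Pi_j\epsilon v_l=0$, Theorem 3.3(i) gives $\epsilon v_l=-\delta_jv'$ for some $v'\in C_j^0$.

The form $\epsilon v'$ is again a cocycle. The element $\Pi_j\epsilon v'\in\mathcal K_j^1$ is orthogonal to $\ker\iota$, since $\langle\Pi_j\epsilon v',\eta\rangle=\langle v',\iota\eta\rangle$ for $\eta\in\mathcal K_j^1$. By (3.5) it equals $\tilde\epsilon v''$ for some $v''\in\mathcal K_j^0$. We take $v_{l+1}=v'-v''$.

Now
$$\sum_{l=0}^s\frac{s!}{(s-l)!}\,v_l\,\xi_{j+1}^{\,s-l}$$
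is annihilated by $\delta_{j+1}$. Its image under $H$ lies in $M_{j+1}$ and has leading term $f\xi^\alpha$. $\square$

By Theorem 3.5(i), $S^1$ has an orthonormal basis $f_1,\dots,f_d$ such that, for all $i$ and $\nu$, either $f_\nu\in T_i$ or $f_\nu\perp T_i$. We set
$$I_\nu=\{i:f_\nu\in T_i\},\qquad\text{so that }|I_\nu|\le n.$$
A pair $(\alpha,\nu)$, where $\alpha$ is a multi-index, is called *admissible* if $\alpha_i=0$ for all $i\in I_\nu$.

For $i\in I_\nu$, choose $\eta_{i\nu}\in\mathcal H^1$ with $\iota_i\eta_{i\nu}=f_\nu$ and $\iota_l\eta_{i\nu}=0$ for $l<i$. These elements span $\mathcal H^1$ modulo $\bigcap_l\ker\iota_l$. Hence $\mathcal N$ is generated by the elements
$$\rho_{i\nu}:=\rho(\eta_{i\nu})=b_i\otimes f_\nu^*+\sum_{l>i}b_l\otimes(\iota_l\eta_{i\nu})^*.\tag{3.7}$$

**Lemma 3.6.** *Let $Y$ be the quotient of $\mathbb C[\partial_1,\dots,\partial_m]\otimes(S^1)^*$ by the submodule generated by the $\rho_0(\eta)$. The elements $\partial^\alpha\otimes f_\nu^*$ with $(\alpha,\nu)$ admissible form a basis of $Y$.*

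**Proof:** For $i\in I_\nu$, the relation $\rho_0(\eta_{i\nu})$ replaces $\partial_i\otimes f_\nu^*$ by terms with larger indices. Repeating this shows that the admissible elements span $Y$.

The pairing $\langle\partial^\alpha\phi,f\rangle$ identifies the dual of the degree $s$ part of $Y$ with the degree $s$ part of $M_m$. Take homogeneous components in Theorem 3.5(ii). This gives linearly independent elements of that part of $M_m$, one for each admissible pair with $|\alpha|=s$. So the spanning set is a basis. $\square$

### 3.4. Construction of the basis

Extend $b_1,\dots,b_m$ to a finite or infinite sequence of elements $b_i\in\mathfrak g_{w_i}$ whose classes form a homogeneous basis of $\operatorname{gr}\mathfrak g$. For a finitely supported multi-index $\alpha$, put
$$b^\alpha=b_1^{\alpha_1}b_2^{\alpha_2}\cdots,\qquad w(\alpha)=\sum_i\alpha_iw_i.$$
By the Poincaré–Birkhoff–Witt theorem, the $b^\alpha$ with $w(\alpha)<t$ form a basis of $A/J^t$.

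**Theorem 3.7.** *For each admissible $(\alpha,\nu)$ there is a unique $Z_{\alpha,\nu}\in\bigcup_tS^t$ such that, for all admissible $(\beta,\mu)$,*
$$(Z_{\alpha,\nu},\,b^\beta\otimes f_\mu^*)=\begin{cases}1&\text{if }(\beta,\mu)=(\alpha,\nu),\\0&\text{otherwise.}\end{cases}$$
*For every $t\ge1$, the forms $Z_{\alpha,\nu}$ with $w(\alpha)<t$ are a basis of $S^t(\Gamma,\Sigma,E)$.*

**Proof:** By Proposition 3.2, it suffices to show that the admissible $b^\alpha\otimes f_\nu^*$ with $w(\alpha)<t$ are a basis of $\mathcal F/(\mathcal N+J^t\mathcal F)$. We argue as in Buchberger's criterion.

Order the multi-indices first by increasing $w(\alpha)$, then by decreasing $|\alpha|$, and then by decreasing $\alpha_1$, decreasing $\alpha_2$, and so on. This total order $\prec$ is compatible with addition. The unit vectors satisfy $e_1\prec\dots\prec e_m$, by (2.2). The Poincaré–Birkhoff–Witt theorem in $\operatorname{gr}A$ gives
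$$b^\alpha b^\beta=b^{\alpha+\beta}+(\text{monomials with exponent}\succ\alpha+\beta).\tag{3.8}$$

Let $i\ne l$ belong to $I_\nu$. In $\partial_i\rho_0(\eta_{l\nu})-\partial_l\rho_0(\eta_{i\nu})$ the terms of exponent $e_i+e_l$ cancel, and all other terms have later exponents. Remove the inadmissible terms one after another by subtracting multiples of elements $\partial_{i'}\rho_0(\eta_{l'\nu'})$ with $e_{i'}+e_{l'}\succ e_i+e_l$. The remainder is a combination of admissible terms that vanishes in $Y$, so it is zero by Lemma 3.6. Lemma 3.4 turns this identity into
$$b_i\rho_{l\nu}-b_l\rho_{i\nu}\in\operatorname{span}\{b_{i'}\rho_{l'\nu'}:\ e_{i'}+e_{l'}\succ e_i+e_l\}.\tag{3.9}$$

From now on we work modulo $J^t\mathcal F$, so that only finitely many exponents occur. The space $\mathcal N$ is spanned by the $b^\beta\rho_{i\nu}$. Call $\beta+e_i$ the *height* of such an element. By (3.7) and (3.8), the element equals $b^{\beta+e_i}\otimes f_\nu^*$ plus later terms.

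For each inadmissible $(\alpha,\nu)$, choose one $i\in I_\nu$ with $\alpha_i>0$ and put $n_{\alpha,\nu}=b^{\alpha-e_i}\rho_{i\nu}$. By triangularity, the $n_{\alpha,\nu}$ together with the admissible $b^\alpha\otimes f_\nu^*$ form a basis of $\mathcal F/J^t\mathcal F$.

If $l\in I_\nu$ is another index with $\alpha_l>0$, multiply (3.9) on the left by $b^{\alpha-e_i-e_l}$ and use (3.8). This shows that $b^{\alpha-e_l}\rho_{l\nu}-n_{\alpha,\nu}$ is a combination of elements of height $\succ\alpha$. By descending induction on the height, the $n_{\alpha,\nu}$ span $\mathcal N$. The admissible elements are therefore a basis of the quotient. $\square$

The proof gives a finite procedure for computing $Z_{\alpha,\nu}$. Reduction by (3.7) yields the map $\phi:A/J^t\to S^1$ dual to $b^\alpha\otimes f_\nu^*$. Let $\bar\partial^{-1}$ denote the solution of least norm. Solve
$$u(a)=\phi(a)-\bar\partial^{-1}\Big(\sum_i\bar\omega_i\wedge u(ab_i)\Big)$$
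successively for $a$ in $J^{t-1},J^{t-2},\dots,A$. Then $Z_{\alpha,\nu}=u(\Phi)$.

**Corollary 3.8.** *We have*
$$\sum_{t\ge0}\dim(S^{t+1}/S^t)\,x^t=P(x)\,h_\Delta(x),\qquad P(x)=\sum_{\nu=1}^d\prod_{i\in I_\nu}(1-x^{w_i}).$$

*(i) If $E$ is Nakano positive at some point, then $P=d$.*

*(ii) If all $w_i=1$ for $i\le m$, and the $\omega_i$ span the cotangent space at some point, then*
$$P(x)=\sum_{q=0}^n(-1)^q\dim R^{n-q}\,x^q.$$

**Proof:** The formula counts the admissible pairs by weight.

In case (i), (2.1) shows that every element of $R^{n-1}$ vanishes on an open set. So all $T_i$ are zero.

In case (ii), a form of type $(n,q)$ with $q>0$ that is annihilated by all $\iota_i$ vanishes almost everywhere. Thus $\mathcal Z_m^q=0$ for $q>0$. By Theorem 3.3, the complex $\mathcal H^\bullet[\xi_1,\dots,\xi_m]$ resolves $M_m$. The Hilbert series of $M_m$ is therefore $(1-x)^{-m}\sum_q(-1)^q\dim\mathcal H^q\,x^q$. By Lemma 3.6 it is also $(1-x)^{-m}P(x)$. $\square$

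## 4. Lattices acting on the ball

Let $\Gamma\subset\mathrm{PU}(n,1)$ be any lattice. It has a torsion-free normal subgroup $\Gamma'$ of finite index whose parabolic elements are unipotent [Hu]. The toroidal compactification $X$ of $\Gamma'\backslash\mathbb B^n$ is smooth and projective, and the action of $G$ extends to it. Its boundary is a disjoint union of abelian varieties $D_{\mathfrak a}$, one for each class of cusps ([AMRT], [Mo]). For $n=1$ these are points.

After moving a cusp to infinity, we can write
$$\mathbb B^n=\{(\tau,\zeta')\in\mathbb C\times\mathbb C^{n-1}:\ y=\operatorname{Im}\tau-|\zeta'|^2>0\},$$
with $(e^{2\pi\mathrm i\tau},\zeta')$ as local coordinates on $X$.

A *unitary multiplier system* of weight $k\in\mathbb R$ is a map $v$ from $\Gamma$ to a unitary matrix group such that
$$(F|\gamma)(z)=v(\gamma)^{-1}\operatorname{Jac}(\gamma,z)^{k/(n+1)}F(\gamma z)$$
is a right action, for fixed branches of the powers. Through $F\mapsto F\,d\tau\,d\zeta'$, these functions become $n$-forms with values in an equivariant bundle $E$ whose metric is $y^{k-n-1}$ times the standard one.

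Decay now means that in these coordinates, at every cusp, $F\ll e^{-cy}$ for some $c>0$ when $\operatorname{Re}\tau$ and $\zeta'$ are bounded. If $n=1$, $v=1$ and $\Sigma$ is generated by the parabolic elements, then $S^t$ is the space $S_k^t(\Gamma)$ of [DS].

Let $V_\Sigma\subset V$ consist of the forms whose periods vanish on $\Sigma$.

**Lemma 4.1.** *Suppose that $\Sigma$ is generated by the parabolic elements, or that $\Sigma\subset[\Gamma,\Gamma]$. Then $w_1=\dots=w_m=1$, and $\omega_1,\dots,\omega_m$ in (2.2) may be taken to be any basis of $V_\Sigma$.*

**Proof:** For $\omega\in V_\Sigma$, the homomorphism $\chi(\gamma)=\int_z^{\gamma z}\bar\omega$ extends to a linear form on $A$ that vanishes on $J^2$. The function $\chi(\Phi)-\int^z\bar\omega$ is smooth on $X$. Its $\bar\partial$-derivative is the antiholomorphic form $\chi(\theta)-\bar\omega$, which must vanish. So $V_\Sigma$ is contained in the span of the $\omega_i$ with $w_i=1$.

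It remains to show that every $\omega_i$ lies in $V_\Sigma$. This is clear if $\Sigma\subset[\Gamma,\Gamma]$.

In the parabolic case, $\Phi$ descends from a horoball to a smooth function near $D_{\mathfrak a}$. Suppose that $\theta|_{D_{\mathfrak a}}\equiv0$ modulo $J^s$. Then $\Phi|_{D_{\mathfrak a}}$ is holomorphic modulo $J^s$, and hence constant. After multiplying by a constant on the left, we have $\Phi=1+\varphi$ on $D_{\mathfrak a}$, with $\varphi$ taking values in $J^s$. Thus the antiholomorphic form $\theta|_{D_{\mathfrak a}}$ equals $\bar\partial\varphi$ modulo $J^{s+1}$, and so vanishes modulo $J^{s+1}$.

By induction, $\omega_i|_{D_{\mathfrak a}}=0$. The periods of $\omega_i$ therefore vanish on the stabilizer in $\Gamma'$ of each cusp. Every parabolic element has a power in such a stabilizer. $\square$

**Theorem 4.2.** *Let $\Gamma\subset\mathrm{PU}(n,1)$ be a lattice, $\Sigma$ any normal subgroup, and $v$ a unitary multiplier system of real weight $k\ge n+1$. Then the forms $Z_{\alpha,\nu}$ with $w(\alpha)<t$ are a basis of $S^t$, and (1.1) holds.*

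*If $k>n+1$, then $\dim S^{t+1}/S^t=h_t\dim S^1$. If $k=n+1$ and $\Sigma$ is as in Lemma 4.1, then*
$$\sum_{t\ge0}\dim(S^{t+1}/S^t)\,x^t=h_\Delta(x)\sum_{c=0}^nm_c(1-x)^c,\qquad m_c=\#\{\nu:|I_\nu|=c\},$$
*where the $I_\nu$ are obtained from (3.4) using any basis of $V_\Sigma$.*

**Proof:** The curvature of $E$ is $(k-n-1)$ times the positive form $-\mathrm i\partial\bar\partial\log y$. So (P) holds, with strict positivity if $k>n+1$.

The translation $\tau\mapsto\tau+1$ acts on $E$ through a constant unitary matrix. Multiplying orthonormal eigenvectors by suitable functions $e^{2\pi\mathrm ia_j\tau}$, with $a_j$ real, gives a single-valued frame. Since $y\asymp|\log|e^{2\pi\mathrm i\tau}||$ near the boundary and $k\ge n+1$, this frame satisfies (G). Now apply Theorem 3.7, Corollary 3.8 and Lemma 4.1. $\square$

**Examples** (with $k=n+1$ and $v=1$).

(a) Let $n=1$ and let $\Gamma$ have genus $g\ge1$. Then $R^0=\mathbb C$. If $m\ge1$, we have $T_1=\mathbb C\omega_1$ and $T_i=0$ for $i>1$, so $P=g-x^{w_1}$. If $m=0$, then $P=g$.

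When $\Sigma$ is generated by the parabolic elements, $h_\Delta=(1-2gx+x^2)^{-1}$ by [D1], since elements of finite order become trivial in $A$. We recover Corollary 3.13 of [DS]:
$$\frac{g-x}{1-2gx+x^2}=g+(2g^2-1)x+(4g^3-3g)x^2+\cdots.$$

(b) Let $\Gamma$ be cocompact and torsion-free, with $\Sigma=1$. If the Albanese map of $X$ is generically finite onto its image, Corollary 3.8(ii) gives
$$\dim S^{t+1}/S^t=\sum_{q=0}^n(-1)^q\dim H^0(X,\Omega^{n-q})\,h_{t-q},$$
where $h_s=0$ for $s<0$.

If $n=2$ and the Albanese image has smaller dimension, all wedge products in (3.4) vanish. With $p_g$ the geometric genus and $q(X)$ the irregularity, the answer for $n=2$ is:

| Dimension of the Albanese image | $\dim S^{t+1}/S^t$ |
|---|---|
| $0$ or $1$ | $p_g\,h_t$ |
| $2$ | $p_g\,h_t-q(X)\,h_{t-1}+h_{t-2}$ |

(c) The Cartwright–Steger surface has $p_g=q(X)=1$ [CKY]. Thus $r_1=2$. The cup product on $H^1$ is non-zero, so $r_j=0$ for $j\ge2$. Hence $\dim S^t=t(t+1)/2$.

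## 5. Lower weights

The definition of $S^t$ makes sense in every real weight. For $n=1$, Theorem 4.2 does not extend to any positive weight below $2$.

**Proposition 5.1.** *Let $0<k<2$. There are a Fuchsian group $\Gamma$ of the first kind, a scalar unitary multiplier system of weight $k$, and a normal subgroup $\Sigma$ containing all parabolic elements, such that*
$$h_\Delta(x)^{-1}\sum_{t\ge0}\dim(S^{t+1}/S^t)\,x^t=(1-x)\prod_{j\ge1}(1-x^j).$$
*This series is not a rational function.*

**Proof:** Choose $r$ so large that $a=\frac k2(1+\frac2r)\le1$. Let $X$ have genus $2$, let $D\subset X$ consist of $r$ points, and let $\Gamma$ uniformize $X\setminus D$. Let $f(z)dz$ be a non-zero holomorphic differential on $X$, with divisor $K$.

The real divisor $K-\frac2rD$ has degree zero. So it is the residue divisor of a differential $\eta$ of the third kind with purely imaginary periods. The function $f\exp(-\int^z\eta)$ is holomorphic and has no zeros on the upper half plane. It has weight $2$, a unitary character, and order $1+2/r$ at each cusp. Its $(k/2)$-th power $f_0$ is a cusp form of weight $k$ for a unitary multiplier system, and has order $a$ at each cusp.

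Let $\Sigma$ be the kernel of the composite of surjections
$$\Gamma\to\pi_1(X)\to\mathbb Z*\mathbb Z\to\mathbb Z\wr\mathbb Z,$$
where the middle map kills the two $a$-cycles of a standard system of generators.

If $F\in S^t$, then $F/f_0$ has weight zero and is invariant under the parabolic elements. It is holomorphic at the cusps because $a\le1$. Hence $S^1=\mathbb Cf_0$.

If $F\in S^2$, then $d(F/f_0)$ is a holomorphic differential on $X$ with vanishing $a$-periods, and so it is zero. Thus $S^2=S^1$, and by induction $S^t=S^1$ for all $t\ge1$.

The lower central quotients of $\mathbb Z\wr\mathbb Z$ have ranks $2,1,1,\dots$, which gives the stated identity. By Euler's pentagonal number theorem, the right side has infinitely many non-zero coefficients and arbitrarily long gaps. It is therefore not rational. $\square$

## References

[AMRT] A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, *Smooth compactifications of locally symmetric varieties*, 2nd ed., Cambridge University Press, 2010.

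[BD] R. Bruggeman, N. Diamantis, Higher-order Maass forms, *Algebra Number Theory* 6 (2012), 1409–1458.

[CH] H. Clemens, C. Hacon, Deformations of the trivial line bundle and vanishing theorems, *Amer. J. Math.* 124 (2002), 769–815.

[CKY] D. Cartwright, V. Koziarz, S.-K. Yeung, On the Cartwright–Steger surface, *J. Algebraic Geom.* 26 (2017), 655–689.

[D1] A. Deitmar, Higher order group cohomology and the Eichler–Shimura map, *J. Reine Angew. Math.* 629 (2009), 221–235.

[D2] A. Deitmar, Higher order cohomology of arithmetic groups, arXiv:0805.0703.

[DD] A. Deitmar, N. Diamantis, Automorphic forms of higher order, *J. London Math. Soc.* 80 (2009), 18–34.

[De] J.-P. Demailly, *Complex analytic and differential geometry*, Institut Fourier, 2012.

[DO] N. Diamantis, C. O'Sullivan, The dimensions of spaces of holomorphic second-order automorphic forms and their cohomology, *Trans. Amer. Math. Soc.* 360 (2008), 5629–5666.

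[DS] N. Diamantis, D. Sim, The classification of higher-order cusp forms, *J. Reine Angew. Math.* 622 (2008), 121–153.

[F] O. Fujino, A transcendental approach to Kollár's injectivity theorem, *Osaka J. Math.* 49 (2012), 833–852.

[GL] M. Green, R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles, *J. Amer. Math. Soc.* 4 (1991), 87–103.

[GM] W. Goldman, J. Millson, The deformation theory of representations of fundamental groups of compact Kähler manifolds, *Publ. Math. IHÉS* 67 (1988), 43–96.

[Ha] C. Hacon, A derived category approach to generic vanishing, *J. Reine Angew. Math.* 575 (2004), 173–187.

[Hu] C. Hummel, Rank one lattices whose parabolic isometries have no rotational part, *Proc. Amer. Math. Soc.* 126 (1998), 2453–2458.

[LP] R. Lazarsfeld, M. Popa, Derivative complex, BGG correspondence, and numerical inequalities for compact Kähler manifolds, *Invent. Math.* 182 (2010), 605–633.

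[LPS] R. Lazarsfeld, M. Popa, C. Schnell, Canonical cohomology as an exterior module, *Pure Appl. Math. Q.* 7 (2011), 1529–1542.

[Mo] N. Mok, Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume, *Progr. Math.* 296 (2012), 331–354.

[Q1] D. Quillen, On the associated graded ring of a group ring, *J. Algebra* 10 (1968), 411–418.

[Q2] D. Quillen, Rational homotopy theory, *Ann. of Math.* 90 (1969), 205–295.

[S] D. Sim, The classification of higher order modular forms and their cohomology, arXiv:0709.3338.

[T] K. Takegoshi, Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms, *Math. Ann.* 303 (1995), 389–416.
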